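\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\diag}{diag}

\title[A Short Proof of the Normal Scalar Curvature Inequality]
{A Short Proof of the Normal Scalar Curvature Inequality on a Class of Austere Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp DDVV-type inequality of Ge-Tao-Zhou on the austere
subspace $\mathcal{Q}(p,q)$, including its equality condition.
The proof consists in adding two diagonal entries of the Lagrange equation of an extremal tuple.
It yields their normal scalar curvature inequality for austere submanifolds of type $\mathcal{Q}(p,q)$
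and, as a special case, the classical DDVV inequality with its equality condition.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Following Harvey-Lawson \cite{HL82}, a submanifold is called austere if the spectrum of each of its
shape operators, counted with multiplicity, is symmetric about zero.
Bryant \cite{B91} studied the linear spaces of symmetric matrices with this property.
A basic example, for positive integers $p,q$ with $p+q=n$, is
$$\mathcal{Q}(p,q):=\left\{\begin{pmatrix}0&a\\ a^t&0\end{pmatrix}: a\in M(p,q)\right\},$$
where $M(p,q)$ is the space of real $p\times q$ matrices.
A submanifold $M^n$ is of type $\mathcal{Q}(p,q)$ if every tangent space has an orthonormal basis
in which all the shape operators lie in $\mathcal{Q}(p,q)$.

For submanifolds of a real space form $N^{n+m}(\kappa)$, De Smet-Dillen-Verstraelen-Vrancken \cite{DDVV99}
conjectured that the normalized scalar curvature $\rho$, the normalized normal scalar curvature $\rho^\bot$
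and the mean curvature vector $H$ satisfy $\rho+\rho^\bot\leq\|H\|^2+\kappa$.
The algebraic form of the conjecture \cite{DFV07} is the DDVV inequality
\begin{equation}\label{DDVV}
\sum_{r,s=1}^m\|[B_r,B_s]\|^2\leq\Big(\sum_{r=1}^m\|B_r\|^2\Big)^2
\end{equation}
for real symmetric matrices. Here $[A,B]=AB-BA$, and the norm comes from the inner product
$\<A,B\>=\operatorname{tr}(AB^t)$.
Independent proofs of (\ref{DDVV}) are due to Lu \cite{Lu11} and Ge-Tang \cite{GT08};
later work is surveyed in \cite{GLTZ24}.

Ge-Tao-Zhou \cite{GTZ24} discovered that the constant can be halved on $\mathcal{Q}(p,q)$.
To state their result, let $(P,R)\in K(n,m):=\operatorname{O}(n)\times\operatorname{O}(m)$ act on
tuples $(B_1,\cdots,B_m)$ by replacing each $B_r$ with $\sum_sR_{sr}P^tB_sP$, and put
$$C_1:=\begin{pmatrix}0&0&1&0\\0&0&0&1\\1&0&0&0\\0&1&0&0\end{pmatrix},\qquad
C_2:=\begin{pmatrix}0&0&0&-1\\0&0&1&0\\0&1&0&0\\-1&0&0&0\end{pmatrix}.$$

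\begin{thm}[{\cite[Theorem 1.1]{GTZ24}}]\label{main}
All $B_1,\cdots,B_m\in\mathcal{Q}(p,q)$ satisfy
\begin{equation}\label{ineq}
\sum_{r,s=1}^m\|[B_r,B_s]\|^2\leq\frac12\Big(\sum_{r=1}^m\|B_r\|^2\Big)^2.
\end{equation}
A nonzero tuple gives equality exactly when its $K(n,m)$-orbit contains
$$(\lambda\diag(C_1,0),\lambda\diag(C_2,0),0,\cdots,0)$$
for some $\lambda>0$.
\end{thm}

The geometric version reads as follows.

\begin{thm}[{\cite[Theorem 1.3]{GTZ24}}]\label{geo}
On an austere submanifold $M^n\subset N^{n+m}(\kappa)$ of type $\mathcal{Q}(p,q)$,
$$\rho^\bot\leq\frac{\sqrt2}{2}(\kappa-\rho).$$
Equality holds at a point exactly when the shape operators there vanish or, in suitable orthonormal
tangent and normal bases, form the tuple displayed in Theorem \ref{main}.
\end{thm}

The purpose of this note is to prove Theorem \ref{main} using only a Lagrange multiplier,
the singular value decomposition and the Cauchy-Schwarz inequality.

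The proof in \cite{GTZ24} follows \cite{GT08}. It uses compound matrices to pass to a family of
quadratic forms, and then a continuity method on $\operatorname{SO}(pq)$.
The closest argument to ours is Lu's proof of (\ref{DDVV}). From it we take three ideas:
working at an extremal tuple, rotating the tuple so that its first matrix is as long as possible,
and using that length to bound the other matrices in any one direction (Lemma \ref{lem}).
The singular value decomposition is used as in \cite{GTZ24}.

These earlier proofs differentiate only with respect to the \emph{lengths} of the matrices.
The resulting expression is quadratic in the eigenvalues of the first matrix, and it needs a separate
sharp estimate, proved by sorting out which pairs of eigenvalues can be far apart.
See \cite[Lemma 1]{Lu11}, \cite[Lemmas 2.1--2.3]{GT08}, \cite[Lemmas 2.1--2.3]{GTZ24},
and the recent refinement by Liu-Yang \cite{LY26}.
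We instead vary the first matrix by raising its two largest singular values by the same amount.
The resulting identity is \emph{linear} in the singular values $\lambda_1\geq\lambda_2\geq\cdots\geq0$,
and that estimate is replaced by
$$\lambda_1+\lambda_3\leq\lambda_1+\lambda_2.$$
The same identity gives the equality condition.
This step was suggested by the classical device of reading an eigenvalue equation at a largest coordinate,
familiar from Gershgorin's theorem and the Anderson-Morley bound for graph Laplacians \cite{AM85}.
A different critical point argument, of second order, was recently used by Fox \cite{Fox26} to bound
the commutator of two elements of a complex simple Lie algebra.

Section \ref{sec2} contains the proofs of Theorems \ref{main} and \ref{geo}.
In Section \ref{sec3}, we recover (\ref{DDVV}) and its equality condition as a special case.

\section{DDVV-type Inequality and Its Geometric Form}\label{sec2}
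\subsection{Preparations}\label{sec2.1}
Write $B_r=\begin{pmatrix}0&a_r\\ a_r^t&0\end{pmatrix}$ with $a_r\in M(p,q)$.
Then $\|B_r\|^2=2\|a_r\|^2$, and block multiplication gives
$$F(a_1,\cdots,a_m):=\frac12\sum_{r,s=1}^m\|[B_r,B_s]\|^2
=\sum_{r<s}\Big(\|a_ra_s^t-a_sa_r^t\|^2+\|a_r^ta_s-a_s^ta_r\|^2\Big).$$
By homogeneity, (\ref{ineq}) says that $F\leq1$ on the sphere $\sum_r\|a_r\|^2=1$.

Both sides of (\ref{ineq}) are $K(n,m)$-invariant, since $P$ preserves norms and brackets and $R$ acts on the
family of commutators by the orthogonal matrix $R\otimes R$.
In particular, we may rotate the tuple $(a_1,\cdots,a_m)$ by any $R\in\operatorname{O}(m)$, and we may replace every
$a_r$ by $U^ta_rV$ with $U\in\operatorname{O}(p)$, $V\in\operatorname{O}(q)$.

To treat all $p,q$ at once, we regard $M(p,q)$ as the upper left corner of $M(N,N)$, where
$N=\max\{p,q,3\}$, by adding zero rows and columns. The matrix units of $M(N,N)$ are denoted by $E_{ij}$.
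A \emph{unit combination} is a matrix $\sum_rc_ra_r$ with $\sum_rc_r^2=1$.
Rotations do not change the set of unit combinations, and any unit combination can be made the
first matrix of the tuple by a rotation.

\begin{lem}\label{lem}
Let $x$ be the largest squared norm of a unit combination, and let $y\in M(N,N)$ have norm $1$.
Then $\sum_r\<a_r,y\>^2\leq x$. If equality holds, then $\sqrt{x}\,y$ is a unit combination.
\end{lem}
\begin{proof}
Choose a unit vector $c$ with $\sum_rc_r\<a_r,y\>=\big(\sum_r\<a_r,y\>^2\big)^{1/2}$.
For $z=\sum_rc_ra_r$, this number is $\<z,y\>\leq\|z\|\leq\sqrt x$, and equality forces $z=\sqrt x\,y$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec2.2}
Let $(a_1,\cdots,a_m)$ be any point of the unit sphere at which $F$ takes its maximum $\mu$.
Rotate the tuple so that $a:=a_1$ is a longest unit combination; thus $\|a\|^2=x>0$.
By the singular value decomposition, we may assume that
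$$a=\diag(\lambda_1,\cdots,\lambda_N),\qquad \lambda_1\geq\cdots\geq\lambda_N\geq0.$$
Below, $\sum_b$ denotes the sum over $b=a_2,\cdots,a_m$. Put
$$J:=\frac{E_{21}-E_{12}}{\sqrt2},\qquad \tau:=\sum_b\<b,J\>^2,\qquad
\sigma:=\sum_b\big\|b-\<b,J\>J\big\|^2.$$
Then $x+\tau+\sigma=1$, and $\tau\leq x$ by Lemma \ref{lem}.

\medskip
\textbf{The inequality.}
As $F$ is homogeneous of degree $4$, the Lagrange multiplier rule and Euler's identity give
$\nabla F=4\mu(a_1,\cdots,a_m)$. The first component of this equation is
\begin{equation}\label{Lagrange}
\mu a=\sum_b\Big((ab^t-ba^t)b+b(b^ta-a^tb)\Big),
\end{equation}
and its $(i,i)$ entry is
$$\mu\lambda_i=\sum_b\sum_{j\neq i}\Big(\lambda_i(b_{ij}^2+b_{ji}^2)-2\lambda_jb_{ij}b_{ji}\Big).$$
Add the equations for $i=1$ and $i=2$.
For each $b$, the two terms with $\{i,j\}=\{1,2\}$ add up to
$$(\lambda_1+\lambda_2)(b_{21}-b_{12})^2=2(\lambda_1+\lambda_2)\<b,J\>^2.$$
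Every other term has $i\leq2<j$, and is at most
$$(\lambda_i+\lambda_j)(b_{ij}^2+b_{ji}^2)\leq(\lambda_1+\lambda_3)(b_{ij}^2+b_{ji}^2).$$
The entries $b_{ij},b_{ji}$ with $i\leq2<j$ occupy distinct positions and are also entries of $b-\<b,J\>J$.
Hence $\mu(\lambda_1+\lambda_2)\leq2(\lambda_1+\lambda_2)\tau+(\lambda_1+\lambda_3)\sigma$, and so
\begin{equation}\label{key}
\mu\leq2\tau+\frac{\lambda_1+\lambda_3}{\lambda_1+\lambda_2}\,\sigma\leq x+\tau+\sigma=1.
\end{equation}
This proves (\ref{ineq}).

\medskip
\textbf{The equality condition.}
After scaling, a nonzero tuple giving equality is a maximum point with $\mu=1$, so the above applies to it.
Now (\ref{key}) forces $\tau=x$. By Lemma \ref{lem}, $\sqrt x\,J$ is also a longest unit combination;
in particular $p,q\geq2$.
We may therefore start again, choosing this combination as $a_1$ before diagonalizing.
Its singular values are $\lambda_1=\lambda_2=\sqrt{x/2}$ and $\lambda_3=\cdots=\lambda_N=0$.
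This time the coefficient of $\sigma$ in the middle of (\ref{key}) is $\frac12$, which forces
$\sigma=0$ and $\tau=x=\frac12$.
Thus $a_2,\cdots,a_m$ are multiples of $J$, and a rotation among them gives
\begin{equation}\label{normal}
a_1=\tfrac12(E_{11}+E_{22}),\qquad a_2=\tfrac12(E_{21}-E_{12}),\qquad a_r=0\ \text{ for }r>2.
\end{equation}
Listing the coordinates $1,2,p+1,p+2$ of $\mathbb{R}^n$ first, we obtain $B_r=\frac12\diag(C_r,0)$ for $r=1,2$.

Conversely, $\|C_1\|^2=\|C_2\|^2=4$ and $\|[C_1,C_2]\|^2=16$, so both sides of (\ref{ineq})
equal $32\lambda^4$ on the orbit in the theorem. \qed

\begin{rem}
In \cite{GTZ24}, the equality condition is derived from a list of the extremal singular values
for an auxiliary estimate, Lemma 2.2 there. In the notation of that lemma, the list omits
$$\lambda_1=k\lambda_2,\qquad\lambda_2=\cdots=\lambda_{k+1}=\frac1{\sqrt{2k(k+1)}}\qquad(2\leq k<q),$$
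with the other $\lambda_i$ zero. Here exactly $k$ pairs $i<j$ have $(\lambda_i+\lambda_j)^2>\frac12$,
each with excess $\frac1{2k}$, so the bound $\frac12$ on the total excess is attained.
The proof above needs no such list, and confirms that the theorem is correct as stated.
\end{rem}

\subsection{Proof of Theorem \ref{geo}}\label{sec2.3}
Let $A_1,\cdots,A_m\in\mathcal{Q}(p,q)$ represent the shape operators of an orthonormal normal basis at a point.
They are traceless, so the equations of Gauss and Ricci read
$$n(n-1)(\kappa-\rho)=\sum_{r=1}^m\|A_r\|^2,\qquad
n(n-1)\rho^\bot=\Big(\sum_{r,s=1}^m\|[A_r,A_s]\|^2\Big)^{1/2}.$$
Changes of orthonormal tangent and normal bases act on $(A_1,\cdots,A_m)$ through $K(n,m)$.
Both assertions now follow from Theorem \ref{main}. \qed

\section{The Classical DDVV Inequality}\label{sec3}
Section \ref{sec2} makes no use of (\ref{DDVV}). In fact it proves (\ref{DDVV}), which is the case of symmetric blocks.
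Let
$$H_1:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad H_2:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

\begin{cor}[\cite{GT08,Lu11}]
Real symmetric $p\times p$ matrices $a_1,\cdots,a_m$ satisfy
$$\sum_{r,s=1}^m\|[a_r,a_s]\|^2\leq\Big(\sum_{r=1}^m\|a_r\|^2\Big)^2.$$
A nonzero tuple gives equality exactly when its $K(p,m)$-orbit contains
$$(\lambda\diag(H_1,0),\lambda\diag(H_2,0),0,\cdots,0)$$
for some $\lambda>0$.
\end{cor}
\begin{proof}
The left side is $F(a_1,\cdots,a_m)$, so the inequality follows from Theorem \ref{main} with $q=p$.

Suppose that equality holds and $\sum_r\|a_r\|^2=1$.
After a rotation, the matrices $U^ta_rV$ have the form (\ref{normal}) for some orthogonal $U,V$.
Hence $a_r=0$ for $r>2$ and $\<a_1,a_2\>=0$. Moreover, $2a_1$ and $2a_2$ have the same two-dimensional range $W$,
and their nonzero singular values equal $1$.
Being symmetric, they vanish on $W^\bot$ and restrict to symmetric orthogonal maps of $W$.
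They do not commute, since $F=1$, so both restrictions are reflections.
As $\<a_1,a_2\>=0$, these are $H_1$ and $\pm H_2$ in an orthonormal eigenbasis of the first,
and the sign can be absorbed by $\operatorname{O}(m)$.

Conversely, both sides equal $16\lambda^4$ for the displayed tuple.
\end{proof}

\end{document}
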